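\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Lf}{\mathcal{L}^{\mathrm{f}}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\coLie}{\mathrm{coLie}}
\newcommand{\ol}{\overline}
\newcommand{\cor}[1]{\langle #1\rangle}

\begin{document}

\title[Galois descent for the trilogarithm]{Galois descent and transfers for the trilogarithmic complex}
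\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the rational cohomology of Goncharov's inductively defined
polylogarithmic complex of weight three has transfers and satisfies
Galois descent over every infinite field. No vanishing conjecture is
assumed. The main step is that the relations obtained from functional
equations over a field are exactly those that follow from the 22-term
relation over its algebraic closure. Goncharov's conjecture that the
algebraic closure is never needed turns out to be equivalent to the
Beilinson--Soul\'e vanishing conjecture for $K_4$. We also show that formal
multiple polylogarithms of any weight can be specialised along any
discrete valuation, which answers a question of Charlton, Matveiakin,
Radchenko and Rudenko.
\end{abstract}

\subjclass[2020]{Primary: 11G55; secondary: 19D45, 19E15}

\keywords{Trilogarithm, higher Bloch group, 22-term relation, transfer, specialisation}

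\maketitle

\section{Introduction}

Let $\cL_3 : \PP^1(\C) \to \R$ be the single-valued trilogarithm, given by
\[
\cL_3(z) = \mathrm{Re}\Bigl(\Li_3(z) - \log|z|\,\Li_2(z) + \tfrac13 \log^2|z|\,\Li_1(z)\Bigr).
\]
It satisfies
\begin{equation}\label{Lfuns}
\cL_3(z) = \cL_3(z^{-1}), \qquad \cL_3(z) + \cL_3(1-z) + \cL_3(1-z^{-1}) = \cL_3(1),
\end{equation}
as well as the 22-term relation in three variables found by Goncharov.
In \cite{Gon95} he attached two groups to a field $F$, both generated by
symbols $\{x\}_3$ with $x$ in $\PP^1(F)$. In the explicit group $B_3(F)$
one imposes the identities just mentioned. In the inductively defined
group $\cB_3(F)$ one imposes all functional equations whose arguments are
rational functions over $F$. The second definition works in any
weight $n$ and gives a complex $\Gamma(F,n)$ in degrees $1,\dots,n$.
Throughout this paper all Abelian groups are tensored with $\Q$.

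Goncharov conjectured that $B_3(F) = \cB_3(F)$, and that $H^i(\Gamma(F,n))$
is the Adams eigenspace $K_{2n-i}^{(n)}(F)$ (see \cite{Gon94,Gon95}).
The second conjecture predicts that $H^i(\Gamma(F,n))$ has transfers for
finite field extensions and satisfies Galois descent. Neither is visible
from the definition. It is not even clear that a relation among symbols
over $F$ that comes from a functional equation over a finite extension
of $F$ also comes from one over $F$ itself.

For $i=n$ the group is a Milnor $K$-group, and the transfers go back to
Bass and Tate \cite{BT}. For $n=2$ they follow from Suslin's theorem on
$K_3$ \cite{Sus}. For $i=n-1$ there is the work of Rudenko \cite{Rud} and
the comparison with motivic cohomology by Bolbachan \cite{Bol}. The first
remaining case is $n=3$ and $i=1$. Here Kupers, Rudenko and Sierra
\cite{KRS} recently proved that the first cohomology group of the
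\emph{explicit} complex is the quotient of $K_5^{(3)}(F)$ by the products
$K_4^{(2)}(F)\cdot F^*$. The Beilinson--Soul\'e conjecture asserts that
$K_4^{(2)}(F)=0$, but this is open in general. Without it the transfer
need not preserve those products, and the explicit and inductive groups
need not agree.

We settle the case $n=3$ for the inductive complex over every infinite
field (see Proposition~\ref{descprop}). We do so by determining the
difference between $B_3(F)$ and $\cB_3(F)$ exactly (see
Proposition~\ref{mainprop}). It follows that every functional equation of
the trilogarithm, in any number of variables, is a consequence of the
22-term relation with algebraic arguments (see Proposition~\ref{funprop}).
Rational arguments always suffice if and only if the Beilinson--Soul\'e
conjecture holds for $K_4$ (see Proposition~\ref{BSprop}). The statements
are given in Section~\ref{results} and the proofs in Section~\ref{proofs}.

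The deep input is the theorem of \cite{KRS}, to which we add two
arguments. The first puts the transfer of a product $\beta\cdot c$, with
$\beta$ in $K_4^{(2)}(E)$ and $c$ in $E^*$, into a family by varying $c$.
The parameter space is an affine space over $F$, so the family is a
functional equation over $F$, and this forces the transfer to vanish in
$\cB_3(F)$. The second shows that nothing else vanishes. For this one has
to specialise the explicit relations at points where they degenerate.
We do this in all weights and along any discrete valuation, and the
same method answers a question in \cite{CMRR} (see
Proposition~\ref{spprop}).

We do not prove the vanishing of $K_4^{(2)}$ in any new case, and apart
from Proposition~\ref{spprop} we have no results in weight greater than
three.

\section{The results}\label{results}

Let $F$ be an infinite field, and let $\Q[\PP^1_F]$ be the vector space
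with basis the $[x]$ for $x$ in $F\cup\{\infty\}$. We write $B_2(F)$ for its
quotient by $[0]$, $[1]$, $[\infty]$ and the 5-term relations, and
$\{x\}_2$ for the class of $[x]$. Define
\[
\delta : \Q[\PP^1_F] \to B_2(F)\otimes F^*
\]
by mapping $[x]$ to $\{x\}_2\otimes x$ for $x$ in $F^*$, and $[0]$ and
$[\infty]$ to $0$.

Goncharov's explicit group $B_3(F)$ is the quotient of $\Q[\PP^1_F]$ by
$[0]$, $[\infty]$, and the elements corresponding to \eqref{Lfuns} and the
22-term relation \cite{Gon95}. We call these the \emph{explicit
relations}. Their precise form will not be used, because we shall work
with the equivalent presentation of \cite{KRS} recalled in
Section~\ref{proofs}.

The inductive group $\cB_3(F)$ is the quotient of $\Q[\PP^1_F]$ by $[0]$,
$[\infty]$, and all $\alpha(0)-\alpha(1)$ for $\alpha$ in
$\Q[\PP^1_{F(t)}]$ with $\delta(\alpha)=0$. (In \cite{Gon95} the inductive
group of weight two is used in the target of $\delta$, but that group
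equals $B_2$ by \cite[Corollary~5.6]{Sus}.) By \cite{Gon95} the explicit
relations hold in $\cB_3(F)$, so there is a surjection
$B_3(F)\to\cB_3(F)$, and $\delta$ factors through $\cB_3(F)$. The complex
$\Gamma(F,3)$ is
\[
\cB_3(F) \xrightarrow{\ \delta\ } B_2(F)\otimes F^* \longrightarrow \textstyle\bigwedge^3 F^*
\]
in degrees $1$, $2$ and $3$, where the second map sends $\{x\}_2\otimes y$
to $(1-x)\wedge x\wedge y$.

We fix an algebraic closure $\ol F$ of $F$ and put
\[
T(F) = \sum_E \Tr_{E/F}\bigl(K_4^{(2)}(E)\cdot E^*\bigr) \subseteq K_5^{(3)}(F),
\]
where $E$ runs through the finite extensions of $F$, and $\Tr_{E/F}$ is the
transfer in $K$-theory.

\begin{proposition}\label{mainprop}
Let $F$ be an infinite field.
\begin{enumerate}
\item The maps $B_3(F)\to\cB_3(F)$ and $B_3(F)\to B_3(\ol F)$ have the same
kernel. It is isomorphic to $T(F)/(K_4^{(2)}(F)\cdot F^*)$.
\item The map $\cB_3(F)\to\cB_3(E)$ is injective for every field extension
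$E$ of $F$.
\item There is an isomorphism $H^1(\Gamma(F,3))\simeq K_5^{(3)}(F)/T(F)$,
natural in $F$.
\end{enumerate}
\end{proposition}

In particular, $B_3(F)=\cB_3(F)$ if $F$ is algebraically closed. In general
$\cB_3(F)$ is the subspace of $B_3(\ol F)$ spanned by the symbols with
arguments in $F$.

\begin{proposition}\label{descprop}
Let $F$ be an infinite field, and let $i$ be $1$, $2$ or $3$.
\begin{enumerate}
\item For each finite extension $E$ of $F$ there is a unique map
\[
N_{E/F}: H^i(\Gamma(E,3))\to H^i(\Gamma(F,3))
\]
such that $N_{E/F}(\xi)$ has image $q\sum_\sigma\sigma(\xi)$ in
$H^i(\Gamma(\ol F,3))$. Here $q$ is the inseparable degree of $E/F$, and
$\sigma$ runs through the $F$-embeddings of $E$ into $\ol F$. These maps are
transitive in towers, and $N_{E/F}$ composed with the natural map from
$H^i(\Gamma(F,3))$ is multiplication by $[E:F]$.
\item If $E/F$ is Galois, then
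$H^i(\Gamma(F,3))\to H^i(\Gamma(E,3))^{\Gal(E/F)}$ is an isomorphism.
Moreover, an element $\xi$ of $\cB_3(E)$ is in $\cB_3(F)$ if and only if
it is invariant under $\Gal(E/F)$ and $\delta(\xi)$ is in
$B_2(F)\otimes F^*$.
\end{enumerate}
\end{proposition}

Only the case $i=1$ is new. We include the other two because they are
needed for the last statement.

We now turn to functional equations in several variables. Let $k$ be an
infinite field and $F=k(t_1,\dots,t_r)$. A point $P$ of $k^r$ is called
\emph{good} for $\alpha$ in $\Q[\PP^1_F]$ if all non-constant functions
occurring in $\alpha$ are regular at $P$. Then $\alpha(P)$ in $\Q[\PP^1_k]$
is defined. We call $\alpha$ a \emph{functional equation} if
$\delta(\alpha)$ comes from $B_2(k)\otimes k^*$. For $k\subseteq\C$ this is
the usual algebraic condition that makes $\cL_3(\alpha)$ constant.

\begin{proposition}\label{funprop}
Let $k$ be a field of characteristic zero, and let $F=k(t_1,\dots,t_r)$ with
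$r\ge1$.
\begin{enumerate}
\item If $\alpha$ is a functional equation and $P$ is good for $\alpha$,
then $\alpha-\alpha(P)$ is a linear combination of explicit relations over
a finite extension of $F$.
\item One can use explicit relations over $F$ itself for all such $\alpha$
and $P$ if and only if $K_4^{(2)}(k)\to K_4^{(2)}(L)$ is surjective for
every finitely generated extension $L$ of $k$ of transcendence degree less
than $r$.
\end{enumerate}
\end{proposition}

\begin{remark}
The condition in (2) holds for $r=1$ if $k$ is algebraically closed or
algebraic over $\Q$. For $k=\Q$ and $r=2$ it says that $K_4^{(2)}$ vanishes
for the function fields of all curves over number fields.
\end{remark}

\begin{proposition}\label{BSprop}
Let $k_0$ be a prime field. The following are equivalent.
\begin{enumerate}
\item $B_3(F)\to\cB_3(F)$ is an isomorphism for all infinite fields $F$
containing $k_0$.
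\item $B_3(F)\to\cB_3(F)$ is an isomorphism for $F=k_0(t_1,\dots,t_r)$ and
all $r\ge1$.
\item $K_4^{(2)}(L)=0$ for all fields $L$ containing $k_0$.
\end{enumerate}
\end{proposition}

Our last result concerns multiple polylogarithms of any weight, for which
we follow \cite[\S2]{CMRR}. For $n\ge1$, let $\cA_n(F)$ be spanned by
symbols $\cor{x_0,\dots,x_n}$ with the $x_i$ in $F$. They are invariant
under cyclic permutations and under simultaneous translation of the
$x_i$, and $\cor{0,\dots,0}=\cor{1,0,\dots,0}=0$. For $n\ge2$ they are also
invariant under simultaneous scaling. For $n=1$ one imposes
$\cor{0,xy}=\cor{0,x}+\cor{0,y}$ for $x$ and $y$ in $F^*$, so that
$\cA_1(F)=F^*\otimes\Q$. The formula
\begin{equation}\label{cobracket}
\delta\cor{x_0,\dots,x_n}=\sum_{j=0}^n\sum_{i=1}^{n-1}
\cor{x_j,\dots,x_{j+i}}\wedge\cor{x_j,x_{j+i+1},\dots,x_{j+n}},
\end{equation}
with indices modulo $n+1$, makes $\cA(F)=\bigoplus_n\cA_n(F)$ a Lie
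coalgebra.

Let $\nu$ be a discrete valuation on a field $K$, with uniformiser $\pi$ and
residue field $\kappa$. If $x_0,\dots,x_n$ in $K$ are not all equal, and $m$
is the minimum of the $\nu(x_i-x_0)$, then one puts
\[
\Sp_\nu\cor{x_0,\dots,x_n}=\cor{0,\ol{\pi^{-m}(x_1-x_0)},\dots,\ol{\pi^{-m}(x_n-x_0)}}.
\]
By \cite[\S2.2]{CMRR} this defines a map of Lie coalgebras
$\cA(K)\to\cA(\kappa)$, which is independent of $\pi$ in weights $n\ge2$.
On a rational function field in one variable we write $\Sp_a$ for the
specialisation at the point $a$ of the projective line.

We use two quotients of $\cA(F)$. The Lie coalgebra of formal multiple
polylogarithms of \cite{CMRR} is $\Lf(F)=\cA(F)/\cR(F)$. Here $\cR_1(F)=0$,
and for $n\ge2$ the space $\cR_n(F)$ consists of the
$\Sp_0(R)-\Sp_\infty(R)$ for those $R$ in $\cA_n(F(t))$ for which
$\delta(R)$ vanishes in $\bigwedge^2\Lf(F(t))$. The Goncharov Lie coalgebra
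$\cG(F)$ of \cite{KRS} is the quotient by explicit relations, which are
recalled in \eqref{shuffle} and \eqref{decomp} below. It is asked in
\cite[\S2.3]{CMRR} whether $\Sp_\nu$ is well defined on $\Lf$ for an
arbitrary discrete valuation. Since $\Lf$ of a finite field is zero by
definition, we may take $\kappa$ infinite.

\begin{proposition}\label{spprop}
Let $\nu$ be a discrete valuation on a field $K$, with infinite residue
field $\kappa$. For every $n\ge1$, the map $\Sp_\nu$ induces maps
$\Lf_n(K)\to\Lf_n(\kappa)$ and $\cG_n(K)\to\cG_n(\kappa)$.
\end{proposition}

The characteristics of $K$ and $\kappa$ are allowed to differ.

\section{The proofs}\label{proofs}

We first state what we need from \cite{KRS}.

For a vector space $V$, let $\coLie_n(V)$ be the quotient of
$V^{\otimes n}$ by the shuffle products, and write $[v_1|\cdots|v_n]$ for
the class of $v_1\otimes\dots\otimes v_n$. Iterating \eqref{cobracket}
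until only weight one remains gives the symbol
$S:\cA_n(F)\to\coLie_n(F^*\otimes\Q)$. As \eqref{cobracket} is the same
formula for all tuples, and $\cor{x,x}=0$, the symbol has a universal
expansion
\begin{equation}\label{symbol}
S\cor{x_0,\dots,x_n}=\sum_\iota \epsilon(\iota)\,[x_{i_1}-x_{j_1}|\cdots|x_{i_n}-x_{j_n}].
\end{equation}
Here $\iota=((i_1,j_1),\dots,(i_n,j_n))$ runs through a finite set that
depends only on $n$, and terms with a zero entry are omitted. We normalise
$S$ as in \cite{KRS}, so that the $\epsilon(\iota)$ are signs. Because
$\Sp_\nu$ commutes with $\delta$, it commutes with $S$.

By \cite[Theorem~C.a]{KRS} and the remark following it, for $n\ge2$ the
space $\cG_n(F)$ is the quotient of $\cA_n(F)$ by the shuffle relations
\begin{equation}\label{shuffle}
\sum_\sigma\cor{x_0,x_{\sigma(1)},\dots,x_{\sigma(n)}}=0,
\end{equation}
with $\sigma$ running through the $(n_1,n_2)$-shuffles for some positive
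$n_1$ and $n_2$ with sum $n$, and the decomposition relations
\begin{equation}\label{decomp}
\cor{x_0,\dots,x_n}-\cor{y_0,\dots,y_n}=\sum_\iota\epsilon(\iota)
\Bigl\langle 0,\frac{x_{i_1}-x_{j_1}}{y_{i_1}-y_{j_1}},\dots,
\frac{x_{i_n}-x_{j_n}}{y_{i_n}-y_{j_n}}\Bigr\rangle .
\end{equation}
In \eqref{decomp} neither the $x_i$ nor the $y_i$ are all equal, the sum is
the one in \eqref{symbol}, and terms with a zero denominator are omitted.
(The vanishing of $\cor{1,0,\dots,0}$ and the invariance under scaling are
not listed in loc.\ cit., but they follow from \eqref{shuffle} and from
\eqref{decomp} with $x_i=cy_i$.)

By \cite[Theorem~C.c]{KRS} there are isomorphisms
\begin{equation}\label{lowweight}
\begin{aligned}
B_2(F)&\to\cG_2(F), & \{x\}_2&\mapsto-\cor{1,0,x},\\
B_3(F)&\to\cG_3(F), & \{x\}_3&\mapsto-\cor{1,0,0,x}.
\end{aligned}
\end{equation}
They identify the weight three part of the Chevalley--Eilenberg complex of
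$\cG(F)$ with the complex obtained from $\Gamma(F,3)$ by replacing
$\cB_3(F)$ with $B_3(F)$. This replacement affects only the first
cohomology group, which becomes
\[
h(F)=\ker\bigl(\delta:B_3(F)\to B_2(F)\otimes F^*\bigr).
\]
Then \cite[Theorem~B]{KRS} gives an isomorphism
\begin{equation}\label{Htwo}
K_4^{(3)}(F)\simeq H^2(\Gamma(F,3))
\end{equation}
and an exact sequence
\begin{equation}\label{KRSseq}
K_4^{(2)}(F)\otimes F^*\longrightarrow K_5^{(3)}(F)\xrightarrow{\ e\ }h(F)\longrightarrow0,
\end{equation}
in which the image of the first map is the space of products
$K_4^{(2)}(F)\cdot F^*$. Both come from the rank spectral sequence, and are
natural for field homomorphisms. We shall not need any compatibility of
$e$ with specialisation.

We begin with specialisation. Let $K$, $\nu$, $\pi$ and $\kappa$ be as in
Section~\ref{results}. For a rational number $\lambda=a/b$ in lowest terms
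with $b>0$, we extend $\nu$ to $K(t)$ by
\[
\nu_\lambda\Bigl(\sum_j c_jt^j\Bigr)=\min_j\,(\nu(c_j)+j\lambda).
\]
This valuation has value group $\frac1b\Z$. Its residue field is
$\kappa(s)$, where the class $s$ of $t^b/\pi^a$ is transcendental over
$\kappa$. We choose a uniformiser for it, taking $\pi$ if $\lambda$ is an
integer, and obtain $\Sp_{\nu_\lambda}:\cA(K(t))\to\cA(\kappa(s))$.

\begin{lemma}\label{chainlemma}
Let $n\ge2$, and let $R$ be in $\cA_n(K(t))$. Then in $\cA_n(\kappa)$ we have
\[
\Sp_\nu(\Sp_0-\Sp_\infty)(R)=\sum_{\lambda\in\Q}(\Sp_0-\Sp_\infty)\Sp_{\nu_\lambda}(R),
\]
with only finitely many non-zero terms. If $R$ is a symbol whose entries
are polynomials of degree at most one, then only integers $\lambda$
contribute.
\end{lemma}

\begin{proof}
By linearity, translation and scaling, we may assume that
$R=\cor{0,p_1,\dots,p_n}$ with polynomials $p_i$ that are not all zero.
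Write $(p_1,\dots,p_n)=\sum_{j\in J}c_jt^j$ with non-zero vectors $c_j$ in
$K^n$. Let $m_j$ be the least valuation of an entry of $c_j$, let
$\ol c_j$ be the reduction of $\pi^{-m_j}c_j$, which is non-zero, and put
$\rho_j=\cor{0,\ol c_j}$ in $\cA_n(\kappa)$. The left-hand side in the
lemma is $\rho_{\min J}-\rho_{\max J}$.

Let $J_\lambda$ be the set of $j$ in $J$ for which $m_j+j\lambda$ is
minimal, and let $j_0=\min J_\lambda$. The elements of $J_\lambda$ are
congruent modulo $b$. Dividing the $p_i$ by $\pi^{m_{j_0}}t^{j_0}$ we find
\[
\Sp_{\nu_\lambda}(R)=\Bigl\langle0,\sum_{j\in J_\lambda}\ol c_j\,s^{(j-j_0)/b}\Bigr\rangle .
\]
So the term for $\lambda$ on the right-hand side is
$\rho_{\min J_\lambda}-\rho_{\max J_\lambda}$. This is zero unless $\lambda$
is one of the finitely many break points of the piecewise linear function
$\min_j(m_j+j\lambda)$.

For $\mu$ slightly larger than $\lambda$ we have $J_\mu=\{\min J_\lambda\}$,
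and for $\mu$ slightly smaller we have $J_\mu=\{\max J_\lambda\}$. Also,
$J_\mu=\{\min J\}$ for $\mu\gg0$ and $J_\mu=\{\max J\}$ for $\mu\ll0$. The
sum therefore telescopes to $\rho_{\min J}-\rho_{\max J}$. If
$J\subseteq\{0,1\}$, then the only possible break point is the integer
$m_0-m_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{spprop}]
There is nothing to prove for $n=1$, so let $n\ge2$.

For $\Lf$ we use induction on $n$, for all $K$ and $\nu$ at once. Let $R$ in
$\cA_n(K(t))$ be such that $\delta(R)$ vanishes in $\bigwedge^2\Lf(K(t))$.
The map $\Sp_{\nu_\lambda}$ commutes with $\delta$, and by induction it is
well defined on $\Lf_i$ for $i<n$. Hence $\delta(\Sp_{\nu_\lambda}(R))$
vanishes in $\bigwedge^2\Lf(\kappa(s))$. Every term on the right-hand side
in Lemma~\ref{chainlemma} is then in $\cR_n(\kappa)$, so that $\Sp_\nu$
maps $\cR_n(K)$ into $\cR_n(\kappa)$.

For $\cG$, let $\cA_n'$ be the quotient of $\cA_n$ by the relations
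\eqref{shuffle}. All terms of such a relation have the same entries, so
$\Sp_\nu$ maps it to a relation of the same kind and is well defined on
$\cA_n'$. For any field $F$, define
\[
I_F:\coLie_n(F(t)^*\otimes\Q)\to\cA_n'(F)
\]
by mapping $[f_1|\cdots|f_n]$ to
\[
\sum_{a_1,\dots,a_n\in F}\ord_{-a_1}(f_1)\cdots\ord_{-a_n}(f_n)\,\cor{0,a_1,\dots,a_n}.
\]
This is well defined because of \eqref{shuffle}. For
$R=\cor{x_0+ty_0,\dots,x_n+ty_n}$, formula \eqref{symbol} shows that
\eqref{decomp} can be written as
\begin{equation}\label{linear}
(\Sp_0-\Sp_\infty)(R)=I_F(S(R)).
\end{equation}
If the $x_i$ or the $y_i$ are all equal, then both sides of \eqref{linear}
are zero. So $\cG_n(F)$ is the quotient of $\cA_n'(F)$ by the relations
\eqref{linear} for all symbols $R$ whose entries have degree at most one.

We claim that if all $f_i$ are in the subgroup of $K(t)^*$ generated by
$K^*$ and the $t+a$ with $a$ in $K$, then $w=[f_1|\cdots|f_n]$ satisfies
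\begin{equation}\label{Isp}
\Sp_\nu(I_K(w))=\sum_{\lambda\in\Z}I_\kappa(\Sp_{\nu_\lambda}(w)).
\end{equation}
Both sides are multilinear and vanish if some $f_i$ is constant, so we may
take $f_i=t+a_i$. If all $a_i$ are zero, then both sides vanish as well.
Otherwise, let $m$ be the minimum of the $\nu(a_i)$. The specialisation of
$t+a_i$ along $\nu_\lambda$ is $s+\ol{\pi^{-\lambda}a_i}$ if
$\nu(a_i)\ge\lambda$, and is constant otherwise. For $\lambda>m$ one of the
entries becomes constant, and for $\lambda<m$ all entries become $s$. In
both cases the term for $\lambda$ is zero. The term for $\lambda=m$ is
$\cor{0,\ol{\pi^{-m}a_1},\dots,\ol{\pi^{-m}a_n}}$, which proves
\eqref{Isp}.

Now let $R$ be a symbol over $K(t)$ whose entries have degree at most one.
For an integer $\lambda$, the entries of $\Sp_{\nu_\lambda}(R)$ have degree
at most one in $s$. Using \eqref{Isp}, then \eqref{linear} over $\kappa$,
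and then Lemma~\ref{chainlemma}, we obtain in $\cG_n(\kappa)$
\begin{align*}
\Sp_\nu(I_K(S(R)))&=\sum_{\lambda\in\Z}I_\kappa(S(\Sp_{\nu_\lambda}(R)))\\
&=\sum_{\lambda\in\Z}(\Sp_0-\Sp_\infty)\Sp_{\nu_\lambda}(R)
=\Sp_\nu(\Sp_0-\Sp_\infty)(R).
\end{align*}
So the relations \eqref{linear} over $K$ map to zero in $\cG_n(\kappa)$.
\end{proof}

Through \eqref{lowweight} we now have maps $\Sp_\nu:B_n(K)\to B_n(\kappa)$
for $n=2$ and $n=3$. They send $\{x\}_n$ to $\{\ol x\}_n$, where $\ol x$ is
the reduction of $x$ in $\PP^1(\kappa)$. Indeed, this is clear if
$\nu(x)=0$, and otherwise both sides are zero because
$\cor{1,0,\dots,0}=0$. On generators one sees that
$\delta\,\Sp_\nu=(\Sp_\nu\otimes\Sp_\nu)\,\delta$ on $B_3(K)$, so $\Sp_\nu$
maps $h(K)$ to $h(\kappa)$.

Let $Z(F)$ be the kernel of $B_3(F)\to\cB_3(F)$. By the definition of
$\cB_3(F)$ we have
\begin{equation}\label{Zdef}
Z(F)=(\Sp_0-\Sp_1)\,h(F(t))\subseteq h(F),\qquad H^1(\Gamma(F,3))=h(F)/Z(F).
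\end{equation}

\begin{lemma}\label{evlemma}
Let $F$ be infinite and $F'=F(u_1,\dots,u_d)$ with variables $u_i$. Let
$\xi$ in $h(F')$ be represented by $\alpha$, and let $P$ in $F^d$ be good
for $\alpha$. Then $\alpha(P)$ is in $h(F)$, and its class $\ev(\xi)$ in
$h(F)/Z(F)$ depends only on $\xi$. The map $\ev$ is linear, it extends the
quotient map on $h(F)$, and it is invariant under $F$-linear changes of
the variables. Moreover, $\xi$ and $\alpha(P)$ have the same image in
$\cB_3(F')$.
\end{lemma}

\begin{proof}
The class of $\alpha(P)$ in $B_3(F)$ is obtained from $\xi$ by specialising
the variables one at a time. So it is in $h(F)$, and it depends only on
$\xi$ and $P$. Since $F$ is infinite, any finite number of elements of
$\Q[\PP^1_{F'}]$ have a common good point.

Let $P'\ne P$ also be good for $\alpha$. After an affine change of
variables we have $P=(0,0,\dots,0)$ and $P'=(1,0,\dots,0)$. Specialising
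$u_d,\dots,u_2$ to $0$ gives $\xi'$ in $h(F(u_1))$ with
$\Sp_0(\xi')=\alpha(P)$ and $\Sp_1(\xi')=\alpha(P')$. By \eqref{Zdef} these
have the same class modulo $Z(F)$. Hence $\ev$ is well defined, and its
three properties follow by evaluating at suitable good points.

For the last statement it suffices by induction to take $d=1$, with $P=a$
in $F$. Substituting $a+t(u_1-a)$ for $u_1$ in $\xi$ gives an element of
$h(F'(t))$. Its specialisations at $t=1$ and $t=0$ are $\xi$ and
$\alpha(a)$, so $\xi-\alpha(a)$ is in $Z(F')$.
\end{proof}

We also need some standard properties of the groups $K_m^{(j)}$ of fields
(see \cite{Sou} and \cite{Wei}). They commute with filtered unions. For
finite extensions they have transfers, which are transitive, commute with
base change, and give multiplication by the degree when composed with the
natural map. So the natural map is injective for algebraic extensions. We
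have $K_m^{(1)}=0$ for $m\ge2$. Finally, for $m\ge1$ there are exact
sequences
\begin{equation}\label{locseq}
0\to K_m^{(j)}(F)\to K_m^{(j)}(F(t))\to\bigoplus_p K_{m-1}^{(j-1)}(F_p)\to0,
\end{equation}
where $p$ runs through the monic irreducible polynomials in $F[t]$ and
$F_p=F[t]/(p)$. For $\beta$ in $K_{m-1}^{(j-1)}(F)$ and $f$ in $F(t)^*$,
the component at $p$ of the image of $\beta\cdot f$ is
$\pm\ord_p(f)\beta$. Taking $m=4$ and $j=2$ in \eqref{locseq} gives
\begin{equation}\label{K4inv}
K_4^{(2)}(F)=K_4^{(2)}(F(t)).
\end{equation}

\begin{lemma}\label{hlemma}
For an infinite field $F$ there is an exact sequence
\[
0\to h(F)\to h(F(t))\to\bigoplus_p K_4^{(2)}(F_p)/K_4^{(2)}(F)\to0 .
\]
In particular, $h(F)=h(F(t))$ if $F$ is algebraically closed.
\end{lemma}

\begin{proof}
The first map is injective because $\Sp_0$ is a left inverse. By
\eqref{KRSseq} and \eqref{K4inv}, its cokernel is the quotient of
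$K_5^{(3)}(F(t))/K_5^{(3)}(F)$ by the image of
$K_4^{(2)}(F)\cdot F(t)^*$. By \eqref{locseq} the former group is
$\bigoplus_pK_4^{(2)}(F_p)$, and that image is $\bigoplus_pK_4^{(2)}(F)$.
\end{proof}

We can now prove the remaining propositions of Section~\ref{results}.

\begin{proof}[Proof of Proposition~\ref{mainprop}]
Let $Z'(F)$ be the kernel of $B_3(F)\to B_3(\ol F)$. We shall show that
\begin{equation}\label{inclusions}
e(T(F))\subseteq Z(F)\subseteq Z'(F)\subseteq e(T(F)).
\end{equation}

For the first inclusion, let $E$ be a finite extension of $F$ with basis
$\omega_1,\dots,\omega_d$, and take $\beta$ in $K_4^{(2)}(E)$ and $c$ in
$E^*$. Put $F'=F(u_1,\dots,u_d)$ and $E'=E\otimes_FF'=E(u_1,\dots,u_d)$.
Let $u=\sum_iu_i\omega_i$, which is in $E'^*$, and consider
\[
\xi=e\bigl(\Tr_{E'/F'}(\beta\cdot u)\bigr)\quad\text{in } h(F').
\]
Multiplication by $c$ is an invertible $F$-linear map on $E$. So there is
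an $F$-linear change of variables $g$ of $F'$ whose $E$-linear extension to
$E'$ maps $u$ to $cu$. The transfer commutes with base change, and $e$ is
natural. Therefore
\[
g(\xi)=e\bigl(\Tr_{E'/F'}(\beta\cdot(cu))\bigr)=\xi+e\bigl(\Tr_{E/F}(\beta\cdot c)\bigr).
\]
By Lemma~\ref{evlemma} we have $\ev(g(\xi))=\ev(\xi)$, so
$e(\Tr_{E/F}(\beta\cdot c))$ is in $Z(F)$.

For the second inclusion, let $\xi$ be in $h(F(t))$. By Lemma~\ref{hlemma}
its image in $B_3(\ol F(t))$ comes from an element of $B_3(\ol F)$. Since
$\Sp_0$ and $\Sp_1$ are well defined on $B_3(\ol F(t))$, both map this
image to that element. Hence $(\Sp_0-\Sp_1)(\xi)$ is in $Z'(F)$.

For the third inclusion, note that $B_2(F)\to B_2(\ol F)$ is injective.
This follows from Suslin's exact sequence
$0\to K_3^{(2)}(F)\to B_2(F)\to\bigwedge^2F^*$ \cite[Theorem~5.2]{Sus},
because the outer terms inject into those for $\ol F$. Therefore
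$B_2(F)\otimes F^*$ injects into $B_2(\ol F)\otimes\ol F^*$, and $Z'(F)$ is
contained in $h(F)$. Write an element of $Z'(F)$ as $e(\gamma)$ with
$\gamma$ in $K_5^{(3)}(F)$. By \eqref{KRSseq} for $\ol F$, the image of
$\gamma$ is in $K_4^{(2)}(\ol F)\cdot\ol F^*$. So its image $\gamma_E$ is in
$K_4^{(2)}(E)\cdot E^*$ for some finite extension $E$ of $F$. Then
$\gamma=[E:F]^{-1}\Tr_{E/F}(\gamma_E)$ is in $T(F)$.

This proves \eqref{inclusions}. Because $T(F)$ contains the kernel
$K_4^{(2)}(F)\cdot F^*$ of $e$, parts (1) and (3) follow from
\eqref{KRSseq} and \eqref{Zdef}.

By (1), for (2) it suffices to show that $B_3(\ol F)\to B_3(\ol E)$ is
injective. An element of the kernel already vanishes in $B_3(L)$ for a
finitely generated extension $L$ of $\ol F$. This $L$ is the function field
of a variety over $\ol F$, which has a smooth rational point. Setting local
parameters at that point equal to zero one at a time gives a chain of
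discrete valuations. The composition of the corresponding specialisations
is a left inverse of $B_3(\ol F)\to B_3(L)$, so the element is zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{descprop}]
Write $H^i(F)$ for $H^i(\Gamma(F,3))$. For $i=1$, $2$ and $3$ it is
naturally isomorphic to $K_5^{(3)}(F)/T(F)$, $K_4^{(3)}(F)$ and $K_3^M(F)$
respectively, by Proposition~\ref{mainprop}, \eqref{Htwo} and the
definition of Milnor $K$-theory. By transitivity, $\Tr_{E/F}$ maps $T(E)$
into $T(F)$. So in all three cases the transfer in $K$-theory induces a map
$N_{E/F}$. It is transitive, and its composition with $H^i(F)\to H^i(E)$
is multiplication by $[E:F]$. The stated formula over $\ol F$ is the base
change formula for $E\otimes_F\ol F$, which has one local factor of length
$q$ for each $\sigma$.

It follows that $H^i(F)\to H^i(\ol F)$ is injective, so the formula
determines $N_{E/F}$. If $E/F$ is finite and Galois, and $\xi$ in $H^i(E)$
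is invariant, then $\xi$ and $[E:F]^{-1}N_{E/F}(\xi)$ have the same image
in $H^i(\ol F)$, hence in $H^i(E)$. This proves descent for finite Galois
extensions, and the general case follows by taking the union over these.

Finally, let $\xi$ in $\cB_3(E)$ be invariant, with $\delta(\xi)$ in the
subspace $B_2(F)\otimes F^*$ of $B_2(E)\otimes E^*$. As $\bigwedge^3F^*$
injects into $\bigwedge^3E^*$, the element $\delta(\xi)$ is a cocycle in
$\Gamma(F,3)$. Its class vanishes in $H^2(E)$, hence in $H^2(F)$. So
$\delta(\xi)=\delta(\xi_0)$ for some $\xi_0$ in $\cB_3(F)$. Then
$\xi-\xi_0$ is an invariant element of $H^1(E)$, and it comes from
$H^1(F)$. The converse is clear.
\end{proof}

For Proposition~\ref{funprop} we adjoin the variables one at a time, as is
done for the dilogarithm in \cite{dJ}. In weight two each such step induces
an isomorphism on the Bloch group. Here it has the cokernel given in
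Lemma~\ref{hlemma}.

\begin{proof}[Proof of Proposition~\ref{funprop}]
Specialisation commutes with $\delta$ and is the identity on constants, so
$\delta(\alpha(P))=\delta(\alpha)$. Hence $\alpha-\alpha(P)$ is in $h(F)$,
and its value at $P$ is zero. By Lemma~\ref{evlemma} it vanishes in
$\cB_3(F)$. By Proposition~\ref{mainprop} it then vanishes in $B_3(\ol F)$,
and therefore in $B_3(E)$ for some finite extension $E$ of $F$. This proves
(1).

If all such $\alpha-\alpha(P)$ vanish in $B_3(F)$, then in particular every
element of $h(F)$ comes from $h(k)$. Conversely, if $h(k)\to h(F)$ is
surjective, then $\alpha-\alpha(P)$ comes from an element of $h(k)$, and
specialising at $P$ shows that this element is zero.

Put $F_j=k(t_1,\dots,t_j)$. By Lemma~\ref{hlemma} the maps
$h(F_j)\to h(F_{j+1})$ for $0\le j<r$ are injective. So their composition
is surjective if and only if each of them is. By Lemma~\ref{hlemma} and
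\eqref{K4inv}, this means that $K_4^{(2)}(k)\to K_4^{(2)}(L)$ is surjective
for every simple finite extension $L$ of $F_j$ with $0\le j<r$. In
characteristic zero these are, up to isomorphism, all finitely generated
extensions of $k$ of transcendence degree less than $r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{BSprop}]
If (3) holds, then $T(F)=0$, and (1) follows from
Proposition~\ref{mainprop}. Clearly (1) implies (2).

Assume (2). It suffices to prove (3) for $L$ finitely generated over $k_0$.
If $L$ is a finite field or a number field, then $K_4(L)\otimes\Q=0$ by the
theorems of Quillen and Borel (see \cite[Chapter~IV]{Wei}). Otherwise,
since $k_0$ is perfect, $L$ is a simple finite extension of some
$F=k_0(t_1,\dots,t_r)$ with $r\ge1$. By the last statement of
Lemma~\ref{evlemma}, every element of $h(F(t))$ has the same image in
$\cB_3(F(t))$ as some element of $h(F)$. By (2) the two are equal in
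$B_3(F(t))$, so $h(F)\to h(F(t))$ is surjective. Lemma~\ref{hlemma} and
\eqref{K4inv} now give
$K_4^{(2)}(L)=K_4^{(2)}(F)=K_4^{(2)}(k_0)=0$.
\end{proof}

\begin{remark}
The use of the inductive group in Proposition~\ref{descprop} is essential.
If the groups $h(F)$ of the explicit complex had transfers for all infinite
fields containing $k_0$, then $h(F)\to h(\ol F)$ would always be injective.
By \eqref{inclusions} and Proposition~\ref{BSprop}, this is equivalent to
the vanishing of $K_4^{(2)}$ for all fields containing $k_0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BT}
H.~Bass and J.~Tate.
\newblock The Milnor ring of a global field.
\newblock In {\em Algebraic $K$-theory II}, Lecture Notes in Math. 342,
pages 349--446. Springer, Berlin, 1973.

\bibitem{Bol}
V.~Bolbachan.
\newblock On Goncharov's conjecture in next to Milnor degree.
\newblock Preprint, 2024.

\bibitem{CMRR}
S.~Charlton, A.~Matveiakin, D.~Radchenko, and D.~Rudenko.
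\newblock The Hopf algebra of formal multiple polylogarithms.
\newblock Preprint, arXiv:2411.15071.

\bibitem{dJ}
R.~de~Jeu.
\newblock Describing all multivariable functional equations of dilogarithms.
\newblock Preprint, 2020.

\bibitem{Gon94}
A.~B. Goncharov.
\newblock Polylogarithms and motivic Galois groups.
\newblock In {\em Motives (Seattle, WA, 1991)}, Proc. Sympos. Pure Math. 55,
Part 2, pages 43--96. Amer. Math. Soc., Providence, RI, 1994.

\bibitem{Gon95}
A.~B. Goncharov.
\newblock Geometry of configurations, polylogarithms, and motivic cohomology.
\newblock {\em Adv. Math.}, 114(2):197--318, 1995.

\bibitem{KRS}
A.~Kupers, D.~Rudenko, and I.~Sierra.
\newblock The Goncharov Lie coalgebra of a field.
\newblock Preprint, arXiv:2606.23863.

\bibitem{Rud}
D.~Rudenko.
\newblock The strong Suslin reciprocity law.
\newblock {\em Compos. Math.}, 157(4):649--676, 2021.

\bibitem{Sou}
C.~Soul\'e.
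\newblock Op\'erations en $K$-th\'eorie alg\'ebrique.
\newblock {\em Canad. J. Math.}, 37(3):488--550, 1985.

\bibitem{Sus}
A.~A. Suslin.
\newblock $K_3$ of a field, and the Bloch group.
\newblock {\em Trudy Mat. Inst. Steklov.}, 183:180--199, 1990.

\bibitem{Wei}
C.~Weibel.
\newblock {\em The $K$-book: an introduction to algebraic $K$-theory}.
\newblock Graduate Studies in Mathematics 145. Amer. Math. Soc.,
Providence, RI, 2013.

\end{thebibliography}

\end{document}
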